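\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\BH}{\mathbb{H}^4}
\newcommand{\Si}{S^3_\infty(\mathbb{H}^4)}
\newcommand{\PI}{\partial_\infty}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\s}{\Sigma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Asymptotic $H$-Plateau Problem in $\mathbb{H}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $H\in(-1,1)$, every smooth $2$-sphere in $\Si$ bounds a properly immersed stable $H$-hypersurface which is an integral homology $3$-ball. More generally, a surface of any genus bounds a solution with the least possible Betti numbers.
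\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem can be posed with or without a condition on the topology of the solution. Without one, geometric measure theory solves it in all dimensions. This is due to Anderson \cite{A1} for minimal hypersurfaces, and to Tonegawa \cite{To} for hypersurfaces of constant mean curvature $H\in(-1,1)$, which we call $H$-hypersurfaces. In $\mathbb{H}^3$ one can also prescribe the topology. Anderson \cite{A2} and Gabai \cite{Ga} constructed least area planes spanning a Jordan curve, and Coskunuzer \cite{C1} treated $H$-planes for curves with a smooth point.

The survey \cite{C2} records the extension of the plane version to higher dimensions as unknown. The results in $\mathbb{H}^3$ start from minimization among disks, and this has no useful analogue: by White \cite{W1}, in dimensions three and higher the least area among maps of a ball equals the least area among all integral currents. Li and Zhang \cite{LZ} obtained topological control for certain stable minimal hypersurfaces in $4$-manifolds of positive scalar curvature. We know of no earlier result that controls the topology of a solution for an arbitrary boundary sphere in $\BH$.

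In this paper, we show that in $\BH$ the homology of a solution can always be prescribed.

\begin{thm}\label{main}
Let $\Gamma$ be a smoothly embedded $2$-sphere in $\Si$, and let $H\in(-1,1)$. Then there is a complete, properly immersed, stable $H$-hypersurface $\s$ with $\PI\s=\Gamma$ which is the interior of a compact integral homology $3$-ball. It is embedded outside a compact set, and it bounds a properly immersed acyclic $4$-manifold.

More generally, a smooth closed connected surface of genus $g$ in $\Si$ bounds a connected, complete, properly immersed, stable $H$-hypersurface $\s$, embedded outside a compact set, with $b_1(\s)=g$ and $H_2(\s;\BZ)=0$.
\end{thm}

The sign of $H$ selects the side of $\Gamma$ towards which the mean curvature vector points. The Betti numbers are optimal, because a compact orientable $3$-manifold bounded by a surface of genus $g$ has $b_1\geq g$.

A homology ball need not be a ball, and we do not prove that a ball always exists. We do prove that it exists, and is embedded, whenever the solution is unique.

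\begin{thm}\label{ball}
Let $\Gamma$ be a smoothly embedded $2$-sphere in $\Si$, and let $H\in(-1,1)$. Then either $\Gamma$ bounds a properly embedded stable $H$-hypersurface diffeomorphic to $\BR^3$, or it bounds two properly immersed stable $H$-hypersurfaces which are not homeomorphic.
\end{thm}

On the other hand, ``immersed'' cannot be replaced by ``embedded'' in Theorem \ref{main}. So the embeddedness in \cite{C1} does not extend to $\BH$.

\begin{thm}\label{example}
Let $0<H<2\sqrt2/3$. There is a smooth open $3$-ball $\Omega\subset\Si$ with the following property. Suppose that a properly embedded $H$-hypersurface $\s$ with $\PI\s=\partial\Omega$ bounds a region $N$ with $\PI N=\overline\Omega$, and that its mean curvature vector points into $N$. Then $b_1(\s)>0$.
\end{thm}

Our proof uses a tower of coverings. We first construct a solution which bounds a region $N$ with $H_2(N)=0$, by taking a hull with respect to a class of mean convex functions. If $N$ has too much first homology, we pass to an infinite cyclic cover and take the hull of a single lift of the boundary data. Both operations preserve the condition $H_2=0$. Curvature estimates show that the process stops, and duality then gives the theorem.

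Several of the ingredients have a history. Towers go back to Papakyriakopoulos \cite{Pa}, and were applied to minimal disks by Meeks and Yau \cite{MY}. The use of infinite cyclic covers of $2$-complexes comes from Adams \cite{Ad} and Howie \cite{Ho}. For $H=0$, our functions and hulls are those of Harvey and Lawson \cite{HL}. The effect of mean convexity on handle decompositions appears in \cite{Sh,W2,Gr}, and mean convex hulls with minimal boundary appear in \cite{C3,Sp}.

The paper is organized as follows. Section 2 contains the quoted results and the properties of hulls. In Section 3, we produce stable $H$-hypersurfaces from hulls. In Section 4, we build the tower and prove the three theorems. Section 5 lists what remains open.

\section{Preliminaries}

We use the model $\BH=\{(x,z):x\in\BR^3,\ z>0\}$. Mean curvature is the average of the principal curvatures. For the boundary of a region, it is taken with respect to the inward normal. A two-sided $H$-hypersurface is \emph{stable} if $\int|\nabla u|^2\geq\int(|A|^2-3)u^2$ for all compactly supported $u$. Exchanging the two sides of $\Gamma$ if necessary, we fix $H\in[0,1)$, and we put $c=H/\sqrt{1-H^2}$.

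\begin{lem}[Curvature estimate]\label{curv}
There is an absolute constant $\Lambda$ with the following property. Let $\s$ be a two-sided stable immersed hypersurface in $\BH$ with constant mean curvature in $[-1,1]$. If the intrinsic ball of radius $1/4$ about $p$ is relatively compact in $\s$, then $|A|(p)\leq\Lambda$.
\end{lem}

Indeed, otherwise the usual point-picking and rescaling give a nonflat, complete, two-sided, stable minimal immersion into $\BR^4$. No such immersion exists, by Chodosh and Li \cite{CL}. The next lemma is needed only for Theorem \ref{ball}.

\begin{lem}[{\cite[Lemma 3.1]{Go}; see \cite{DLVW} for closed manifolds}]\label{gordon}
Let $X$ be a homology cobordism between closed connected oriented $3$-manifolds $Y_-$ and $Y_+$, obtained from $Y_-\times[0,1]$ by attaching $1$-handles and $2$-handles. Then $\pi_1(Y_-)\to\pi_1(X)$ is injective, and $\pi_1(Y_+)\to\pi_1(X)$ is surjective.
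\end{lem}

\subsection{$H$-convex functions}

A \emph{domain over $\BH$} is a connected $4$-manifold $U$ with a local diffeomorphism $\pi:U\to\BH$. We pull back the metric, and all functions on $\BH$, by $\pi$.

\begin{defn}
A smooth function $f$ is \emph{$H$-convex} if
$$\tr_T\nabla^2f>3H|\nabla f|\qquad\text{for every tangent $3$-plane }T.$$
A domain $U$ over $\BH$ is \emph{$H$-convex} if it has an $H$-convex exhaustion function.
\end{defn}

The following facts are immediate from the definition.

\begin{itemize}
\item[(C1)] $H$-convexity is preserved by sums, by composition with a function $\chi$ with $\chi'>0$ and $\chi''\geq0$, by regularized maxima, and by $C^2$-small perturbations.
\item[(C2)] An $H$-convex function has no local maximum, and its critical points have index at most $2$.
\item[(C3)] An $H$-convex function is strictly subharmonic on every $H$-hypersurface.
\end{itemize}

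Here a regularized maximum is the composition with a smooth convex function $m(a,b)$, nondecreasing in each variable, which is uniformly close to $\max(a,b)$, is at least $\max(a,b)$, and equals it away from a thin neighborhood of the diagonal.

For a round ball $B=B(a,R)\subset\BR^3$, put
$$v_B=\frac{|x-a|^2+z^2-R^2}{2Rz},\qquad Q_B=\{v_B<c\}.$$
Then $v_B$ is the hyperbolic sine of the signed distance to the hyperplane spanning $\partial B$, and $\partial Q_B$ is an equidistant $H$-hypersurface. The functions $v_B$, $1/z$ and $\cosh\dist(p,\cdot)$ all satisfy $\nabla^2v=v\langle\cdot,\cdot\rangle$. Hence the last two are $H$-convex, and each of $\pm v_B$ is $H$-convex where it exceeds $c$.

\begin{lem}\label{top}
Let $U$ be an $H$-convex domain over $\BH$, and let $\BF$ be a field.
\begin{enumerate}
\item[(a)] $U$ has the homotopy type of a $2$-complex.
\item[(b)] If $G$ is a sublevel set of an $H$-convex Morse exhaustion at a regular value, then $H_2(G;\BF)\to H_2(U;\BF)$ is injective.
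\item[(c)] If $H_2(U;\BF)=0$, then $H_2(\wt U;\BF)=0$ for every infinite cyclic cover $\wt U$.
\end{enumerate}
\end{lem}

\begin{pf}
By (C1), an $H$-convex exhaustion can be perturbed to a Morse one. By (C2), $U$ is built from $\emptyset$, and also from $G$, by attaching cells of dimension at most $2$. This gives (a) and (b).

For (c), replace $U$ by a $2$-complex. The chain groups of $\wt U$ are free over $\BF[\theta^{\pm1}]$, where $\theta$ generates the deck group. A nonzero $2$-cycle can be written as $(\theta-1)^k\alpha$, where $\alpha$ is not divisible by $\theta-1$. Then $\alpha$ is a cycle, and it projects to a nonzero $2$-cycle of $U$. As there are no $3$-cells, this contradicts $H_2(U;\BF)=0$.
\end{pf}

\subsection{Hulls}

Let $U$ be an $H$-convex domain over $\BH$.

\begin{defn}
The \emph{hull} of a compact set $K\subset U$ is the compact set
$$\wh K=\{p\in U: f(p)\leq\max_Kf\text{ for every $H$-convex function $f$ on }U\}.$$
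\end{defn}

Part (b) below is the analogue of Rossi's local maximum principle. Its proof follows the gluing argument of Rosay; see \cite{NRS}.

\begin{lem}\label{hull}
\begin{enumerate}
\item[(a)] For every open $V\supset\wh K$, there is an $H$-convex exhaustion $f$ with $f<0$ on $\wh K$ and $f>0$ outside $V$.
\item[(b)] If $u$ is defined near $p\in\wh K\setminus K$ and is $H$-convex at $p$, then $u|_{\wh K}$ does not have a local maximum at $p$.
\item[(c)] If $K\subset\inte K'$, then $\wh K\subset\inte\wh{K'}$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Take an $H$-convex exhaustion $f_0$ which is negative on $\wh K$. At each point of the compact set $\{f_0\leq0\}\setminus V$, some $H$-convex function is positive, while being negative on $\wh K$. Take a regularized maximum of $f_0$ and finitely many of these functions.

(b) Suppose that it does. Replace $u$ by $u-u(p)-\dist(p,\cdot)^4+\e$. For a small closed ball $\B$ about $p$ which misses $K$, and for small $\e>0$, the new $u$ is $H$-convex on $\B$ and negative on $\wh K\cap\partial\B$. By (a), there is an $H$-convex $f$ which is negative on $\wh K$ and positive on $\partial\B\cap\{u\geq0\}$. For large $\lambda$, the function $f_1=\frac\e2e^{\lambda f}$ exceeds $u$ on $\partial\B$. The regularized maximum of $f_1$ and $u$ on $\B$, extended by $f_1$, is $H$-convex on $U$. It is at least $\e$ at $p$, and less than $\e/2$ on $K$. This contradicts $p\in\wh K$.

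(c) An isometry $\tau$ of $\BH$ close to the identity lifts to a local isometry from a neighborhood of $\wh K$ into $U$, with $\tau K\subset K'$. If $f$ is $H$-convex on $U$, then (b) gives
$$\max_{\wh K}f\circ\tau=\max_Kf\circ\tau\leq\max_{K'}f.$$
Hence $\tau\wh K\subset\wh{K'}$ for all such $\tau$.
\end{pf}

\section{Existence of Stable $H$-Hypersurfaces}

In this section, we show that suitable unions of hulls are bounded by smooth stable $H$-hypersurfaces. We begin by approximating a single hull from outside. Let $K$ be a compact subset of an $H$-convex domain $U$, and put $d=\dist(\cdot,\wh K)$ and $D_s=\{d<s\}$. Let $r>0$ be so small that $\pi$ maps the $3r$-ball about each point of $\wh K$ isometrically onto a ball of $\BH$.

\begin{lem}\label{laplace}
At almost every $q\in D_r\setminus\wh K$, we have $\Delta d\leq3\coth d$. If moreover $\dist(q,K)>r$, then $\Delta d\leq3H+3d$. The singular part of the distribution $\Delta d$ on $D_r\setminus\wh K$ is nonpositive.
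\end{lem}

\begin{pf}
The function $d$ is locally an infimum of distance functions from points. So it is locally semiconcave on $D_r\setminus\wh K$, which gives the first and the last statements.

Let $q$ be a point of twice differentiability with $\dist(q,K)>r$, and let $p\in\wh K\setminus K$ be a nearest point to $q$. It suffices to show that $\Delta\varphi(q)\leq3H+3d(q)$ for every smooth $\varphi\leq d$ with $\varphi(q)=d(q)$.

Let $\nu$ be the unit tangent of the geodesic from $p$ to $q$, and let $\tau$ be the translation along this geodesic with $\tau p=q$. Since $\varphi\leq\dist(p,\cdot)$ with equality at $q$, we have $\nabla\varphi(q)=\nu$ and $\nabla^2\varphi(\nu,\nu)\leq0$ at $q$.

The displacement $L(y)=\dist(y,\tau y)$ satisfies $\sinh(L/2)=\cosh s\,\sinh(d(q)/2)$ at distance $s$ from the axis. So $\nabla L(p)=0$, and the Hessian of $L$ on $\nu^\perp$ at $p$ is $2\tanh(d(q)/2)\leq d(q)$ times the metric. Now $u=\varphi\circ\tau-L$ is nonpositive on $\wh K$ near $p$, and $u(p)=0$. By Lemma \ref{hull}(b), $e^{\lambda u}$ is not $H$-convex at $p$ for any $\lambda>0$. Thus there are $3$-planes $T_\lambda$ at $p$ with
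$$\tr_{T_\lambda}\nabla^2u+\lambda|\nabla^{T_\lambda}u|^2\leq3H.$$
As $\lambda\to\infty$ they converge to $\nu^\perp$, so $\tr_{\nu^\perp}\nabla^2u\leq3H$. Hence $\Delta\varphi(q)\leq\tr_{\nu^\perp}\nabla^2\varphi(q)\leq3H+3d(q)$.
\end{pf}

\begin{lem}\label{bubble}
Let $K\subset\inte K'$, let $V\supset\wh K$ be open, and let $\e>0$. There is a compact region $F$ with smooth boundary and $\wh K\subset F\subset V$ such that:
\begin{enumerate}
\item[(a)] $\partial F\setminus K'$ is stable, with constant mean curvature $H'\in(H,H+\e)$;
\item[(b)] $\Per(F)\leq\Per(F')$ whenever $F\subset F'\Subset U$.
\end{enumerate}
\end{lem}

\begin{pf}
Take $f$ from Lemma \ref{hull}(a), and choose $H'\in(H,H+\e)$ so that $f$ is $H'$-convex on $\{f\leq1\}$. Take $r<H'-H$ as above, so small that $D_{3r}\subset\{f<0\}$ and the $2r$-neighborhood of $K$ lies in $K'$. Put
$$h=3H'\beta(f)+\psi.$$
Here $\beta$ is a cutoff with values in $[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The smooth function $\psi\geq0$ is supported in the $2r$-neighborhood of $K$, and is at least $3\coth(r/4)$ on the closed $r$-neighborhood. With $\kappa=3(H'-H-r)>0$, Lemma \ref{laplace} gives, as distributions,
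\begin{equation}\label{sub}
\Delta d\leq h-\kappa\qquad\text{on }\{r/4<d<r\}.
\end{equation}
Fix $a>1$, and let $F$ minimize $\I(F)=\Per(F)-\int_Fh$ among the sets of finite perimeter with $D_{r/2}\subset F\subset\{f\leq a\}$. We show that neither constraint is active.

Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. The forward flow of $-\chi(f)\nabla f$ preserves both constraints. The first variation of $\I$ along it is at most
$$-\int_{\partial^*F}\chi(f)\big(\tr_{T\partial^*F}\nabla^2f-h|\nabla f|\big),$$
and the term in parentheses is positive on $\{f>0\}$. So $F$ has no perimeter in $\{f>0\}$. By (C2), no component of $\{f>0\}$ is relatively compact. Hence $F\subset\{f\leq0\}$. As this holds for every $a$, the set $F$ minimizes $\I$ among all relatively compact sets containing $D_{r/2}$. Since $h\geq0$, we get (b).

Next, put $\eta=(r-d)_+$. Approximate the characteristic function of $U\setminus F$ by smooth functions $u_k$ with values in $[0,1]$ which vanish on $D_{r/3}$, so that the measures $|\nabla u_k|$ converge to the perimeter measure of $F$. Testing \eqref{sub} with $\eta u_k$, and using $|\nabla d|=1$, we obtain in the limit
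$$\operatorname{Vol}(D_r\setminus F)\leq\int_{\partial^*F}\eta+\int_{U\setminus F}(h-\kappa)\eta.$$
On the other hand, for almost every $s<r$, the inequality $\I(F)\leq\I(F\cup D_s)$ gives
$$\Per(F;D_s)+\int_{D_s\setminus F}h\leq\mathcal H^3(\{d=s\}\setminus F).$$
Integrating over $s\in(0,r)$ yields
$$\int_{\partial^*F}\eta+\int_{U\setminus F}h\eta\leq\operatorname{Vol}(D_r\setminus F).$$
Therefore $\kappa\int_{U\setminus F}\eta\leq0$, that is, $D_r\subset F$.

Thus $F$ minimizes $\I$ without constraint near its boundary. As $\dim U=4$, the boundary is smooth \cite{Ma}. Near $\partial F\setminus K'$ we have $h=3H'$, so the first and second variations give (a).
\end{pf}

\noindent\emph{Notation and the setting.} Let $\Gamma$ be a smooth closed connected surface in $\Si$, and let $\Omega$ be a component of its complement. Choose coordinates in which $\Omega$ is bounded in $\BR^3$. Let $B_0$ be the double of a round ball containing $\Omega$. Let $\sigma$ be the Euclidean signed distance to $\Gamma$, positive in $\Omega$, and let $n$ be the inward unit normal of $\Gamma$. Fix $\rho_0$ so that $x=y+\sigma n(y)$, with $y\in\Gamma$, defines tubular coordinates on $\{|\sigma|<2\rho_0\}$. Put
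$$C_0=\frac{(2c+1)^2+1}{2\rho_0}.$$
The small constant $z_0>0$ will be fixed in Theorem \ref{step}. It depends only on $\Omega$ and $H$.

\begin{defn}\label{body}
A \emph{body} is a connected $4$-manifold with boundary $N$, together with a proper immersion $\pi:N\to\BH$, such that:
\begin{itemize}
\item[(B1)] $\s=\partial N$ is a stable $H$-hypersurface.
\item[(B2)] $\pi$ embeds the \emph{end} $E=N\cap\{z<z_0\}$ onto the region of $\{z<z_0\}$ which lies on the $\Omega$ side of a smooth graph $\sigma=w(y,z)$ over $\Gamma\times(0,z_0)$, where $|w+cz|\leq C_0z^2$ and $|\nabla w|\leq c+1$.
\item[(B3)] $\pi(N)\subset\overline{Q_{B_0}}$, and for every round ball $B\subset\Omega$ the inclusion $Q_B\to\BH$ lifts to $\inte N$.
\end{itemize}
\end{defn}

For a body, $1/z$ is proper on $N$, and $E\cong\overline\Omega\times(0,z_0)$. By (C3), $\s$ has no compact component. So $\s$ is connected and complete, and $\PI\s=\Gamma$.

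By Lemma \ref{curv}, $|A|\leq\Lambda$ on $\s$. Hence there is an absolute constant $\delta_0>0$ such that $\pi$ extends, by the normal exponential map, to an immersion of
$$N^+=N\cup\big(\s\times[0,\delta_0)\big),$$
where the collar is attached abstractly on the outside. The $\delta_0$-ball of $N^+$ about any point of $N$ is mapped isometrically onto a ball of $\BH$.

Suppose that $\xi\in H^1(N;\BZ)$ is nonzero and vanishes on $E$. Let $\wt N$ be the associated connected infinite cyclic cover. The preimage of $E$ is a disjoint union of copies of $E$, and we choose one of them, $E_0$. Represent $\xi$ by a closed form which vanishes on $\{z\leq z_0/2\}$, and so has compact support. Let $t$ be its primitive on $\wt N$ which vanishes on $E_0\cap\{z\leq z_0/2\}$.

\begin{lem}\label{exhaust}
If $N$ is a body, then $\inte N$ has an $H$-convex exhaustion $\phi$ with no critical points outside a compact set. For $\xi$ as above, $\inte\wt N$ is also $H$-convex.
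\end{lem}

\begin{pf}
Let $\rho:N\to[0,1]$ be smooth, positive in the interior, and equal to the distance from $\s$ near $\s$. Let $T$ be a $3$-plane, and put $a=|\nabla^T\rho|$. Near $\s$ we have $\nabla^2\rho(\nabla\rho,\cdot)=0$, and $-\Delta\rho=3H$ on $\s$. Hence, locally near $\s$,
$$-\tr_T\nabla^2\rho\geq3H-C\rho-Ca^2.$$
For $b=-\log\rho$ this gives
$$\tr_T\nabla^2b-3H|\nabla b|\geq-C+a^2(\rho^{-2}-C\rho^{-1}).$$
So the left side is bounded below over each compact subset of $N$. If $\chi$ is convex and $\chi'$ grows fast enough, then $\phi=b+\chi(1/z)$ is an exhaustion with
$$\tr_T\nabla^2\phi\geq3H|\nabla\phi|+1.$$

By (B2), $\nabla\rho$ and $\nabla z$ are independent in a neighborhood of $\s\cap E$, so $\phi$ has no critical point there. In the rest of $\{z\leq z_0/2\}$, the gradient of $b$ is bounded on each compact range of $z$, and we take $\chi'$ large enough to dominate it. Over the compact set $\{z\geq z_0/2\}$, we have $|\nabla\phi|\to\infty$ at $\s$. This proves the first statement.

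Finally, $\nabla t$ and $\nabla^2t$ are bounded. So $\phi+\e\sqrt{1+t^2}$ is an $H$-convex exhaustion of $\inte\wt N$ for small $\e>0$.
\end{pf}

The next theorem supplies both the bottom of the tower and its inductive step.

\begin{thm}\label{step}
If $z_0$ is small enough, depending only on $\Omega$ and $H$, then the following holds. Let $\wt N$ be either $\BH$, or the cover of a body $N$ as above, and put $U=\inte\wt N$. Then there is a body $N'\subset\wt N$ whose interior is an increasing union of hulls in $U$, each contained in the interior of the next. For every field $\BF$, if $H_2(U;\BF)=0$ then $H_2(N';\BF)=0$.
\end{thm}

\begin{pf}
If $\wt N=\BH$, put $U^+=\BH$, $E_0=\{z<z_0\}$ and $t=0$. Otherwise, let $U^+$ be the corresponding cover of $N^+$. We identify $E_0$ with its image in $\BH$. For a round ball $B\subset\Omega$, the set $Q_B$ is simply connected and $Q_B\cap\{z<z_0\}$ is connected. By (B3), $Q_B$ has a lift to $U$ which takes this part into $E_0$. We denote the lift by $Q_B$ too.

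\smallskip\noindent\emph{Step 1: The region.} Consider the connected open set
$$P=\{(x,z):0<2z<\min(z_0,\sigma(x))\}\subset E_0.$$
Exhaust $P$ by compact sets $K_j\subset\inte K_{j+1}$, and put $W=\bigcup_j\wh K_j$. By Lemma \ref{hull}(c), $\wh K_j\subset\inte\wh K_{j+1}$, so $W$ is open. By Lemma \ref{hull}(a), there is a sublevel set $G_j$ as in Lemma \ref{top}(b) between $\wh K_j$ and $\wh K_{j+1}$. If $H_2(U;\BF)=0$, it follows that
$$H_2(W;\BF)=\varinjlim H_2(G_j;\BF)=0.$$
Let $N'$ be the closure of $W$ in $\wt N$. It remains to show that $N'$ is a body with interior $W$.

\smallskip\noindent\emph{Step 2: Barriers.} We apply Lemma \ref{hull}(b) to the hulls $\wh K_j$ several times. Applied to $1/z$, it shows that every component of $W$ meets $P$, so $W$ is connected. It also shows that $W$ meets no component of $\wt N\cap\{z<z_0\}$ other than $E_0$. Applied to $v_{B_0}$ and $-v_B$, it gives, on $N'$,
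\begin{equation}\label{outer}
v_{B_0}\leq c,\qquad -v_B\leq c\quad\text{for every round ball $B$ disjoint from }\Omega.
\end{equation}
For small $\e>0$, the functions $1/z\pm\e t$ are $H$-convex. Their maxima on $\wh K_j\cap\{z\geq z_0/2\}$ are therefore attained on $E_0\cap\{z=z_0/2\}$. So $t$ is bounded on $W$, and $\pi$ is proper on $N'$.

Next, we claim that
\begin{equation}\label{inner}
Q_B\subset W\qquad\text{for every round ball }B\subset\Omega.
\end{equation}
Let $B'$ be a smaller concentric ball. For small $\e$, the bottom face of the compact region $\overline{Q_{B'}}\cap\{z\geq\e\}$ lies in some $K_j$. By (C2) and (C3), every $H$-convex function attains its maximum over this region on the bottom face. So the region lies in $\wh K_j$, and \eqref{inner} follows.

For $(x,z)\in P$, take $B=B(x,\sigma(x))$ in \eqref{inner}. We see that $W$ contains the ball of radius $\log2$ about $(x,z)$. Hence $\partial W$ has distance at least $\log2>1/2$ from $P$.

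\smallskip\noindent\emph{Step 3: Regularity.} Lemma \ref{bubble} gives regions $F_j$ with $\wh K_j\subset F_j\subset\inte\wh K_{j+1}$, whose boundaries outside $P$ are stable with constant mean curvatures $H_j\to H$, $H_j<1$. These regions increase to $W$.

By Lemma \ref{curv} and elliptic estimates, around each point at distance at least $1/3$ from $P$, the hypersurface $\partial F_j$ contains a graph of fixed size with uniform bounds. Call such a graph a \emph{sheet}. The boundary $\partial\wt N$ has sheets too. If two disjoint sheets come within $\e$ of each other, then they are nearly parallel, and they stay within $O(\e)$ of each other over a ball of radius $\sqrt\e$.

We claim that there is an absolute $\delta>0$ with the following property:
\begin{itemize}
\item[$(*)$] If $p\in\partial F_j$ and $\dist(p,P)\geq1/2$, then the open $\delta$-ball of $U^+$ which is externally tangent to $F_j$ at $p$ misses $F_j$.
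\end{itemize}
Suppose that the largest such ball has very small radius $\e$. By the curvature bound, it touches a second sheet of $\partial F_j$, and $F_j$ lies on the far side of each of the two sheets. Let $Z$ be the closed region between them over a ball of radius $\sqrt\e$. Then $Z\subset U$. Otherwise $Z$ contains a point of $\partial\wt N$, whose sheet is nearly parallel to the two given ones. The outward normal segment of length $\delta_0$ from this point lies outside $U$, yet it crosses one of the two sheets, which is impossible. Now adding $Z$ to $F_j$ removes perimeter comparable to $\e^{3/2}$, and adds only $O(\e^2)$. This contradicts Lemma \ref{bubble}(b), and proves $(*)$.

Let $p$ be a boundary point of $W$ in $U^+$. There are points $p_j\in\partial F_j$ with $p_j\to p$. Along a subsequence, their sheets converge smoothly to an $H$-hypersurface $S$ through $p$. Let $\ell$ be a short geodesic segment through $p$ normal to $S$. Every sheet of $\partial F_j$ which passes close to $p$ is nearly parallel to $S$, and crosses $\ell$ close to $p$. By $(*)$, if $\ell$ is short enough then $F_j\cap\ell$ is a single interval for large $j$. These intervals increase, and they omit $p$. So one endpoint tends to $p$, while the other stays away from $p$. Consequently, in a fixed neighborhood of $p$, the hypersurface $\partial F_j$ consists of a single sheet for large $j$, and $W$ is one side of $S$.

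Thus $N'$ is a smooth manifold with boundary and has interior $W$. Its boundary $\s'$ is locally a smooth limit, with multiplicity one, of the hypersurfaces $\partial F_j$. So $\s'$ is a stable $H$-hypersurface with $|A|\leq\Lambda$, and $(*)$ holds for $N'$. This proves (B1). Property (B3) follows from \eqref{outer} and \eqref{inner}.

\smallskip\noindent\emph{Step 4: The end.} By Step 2, $N'\cap\{z<z_0\}\subset E_0$, so this set is embedded. By \eqref{inner} and \eqref{outer}, for small $z_0$ it contains the points of $\{z<z_0\}$ with $\sigma\geq\rho_0$, and none with $\sigma\leq-\rho_0$.

For $y\in\Gamma$, let $B_y^+$ and $B_y^-$ be the inner and outer tangent balls of radius $\rho_0$. At the point $(y+\sigma n(y),z)$ we have
$$v_{B_y^+}=-\frac\sigma z+\frac{\sigma^2+z^2}{2\rho_0z},\qquad
-v_{B_y^-}=-\frac\sigma z-\frac{\sigma^2+z^2}{2\rho_0z}.$$
If $|\sigma|\leq\rho_0$, $z\leq\rho_0$ and $|\sigma+cz|\leq(\sigma^2+z^2)/2\rho_0$, then $|\sigma|\leq(2c+1)z$, and so $|\sigma+cz|\leq C_0z^2$. Hence the points with $\sigma+cz>C_0z^2$ lie in $W$, and those with $\sigma+cz<-C_0z^2$ lie outside $N'$.

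Let $p=(y+\sigma n(y),z)\in\s'$ with $z<z_0$, and put $u=-v_{B_y^-}$. Then $u\leq c$ on $\s'$, and $u(p)\geq c-2C_0z$. The Hessian of $u|_{\s'}$ is uniformly bounded on the intrinsic unit ball about $p$. Therefore $|\nabla^{\s'}u|(p)=O(\sqrt z)$. So the normal line of $\s'$ at $p$ is within $O(\sqrt z)$ of the direction $(n(y),c)$. In particular, $\s'$ is uniformly transverse to the horizontal segment
$$\{(y+\sigma n(y),z):|\sigma+cz|\leq2C_0z^2\}.$$
This segment starts in $W$, ends outside $N'$, and has hyperbolic length $4C_0z$. By $(*)$, for small $z_0$ it cannot return to $N'$ after leaving it. So it meets $\s'$ exactly once. The estimate on the normal then gives (B2).

All the constants in this step depend only on $\Omega$ and $H$, so the same is true of $z_0$.
\end{pf}

\section{Acyclic $H$-Hypersurfaces}

In this section, we build the tower. Call a body $N$ \emph{admissible} if $H_2(N;\BF)=0$ for every field $\BF$. For any body, put
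$$N^c=N\cap\{z\geq z_0/2\},\qquad \s^c=\s\cap N^c,\qquad \Omega^c=N\cap\{z=z_0/2\}.$$
By (B2), $N^c$ is a compact orientable manifold with corners, and is a deformation retract of $N$. Its boundary is $Y=\s^c\cup\Omega^c$, where $\Omega^c\cong\overline\Omega$. Also $\partial\s^c\cong\Gamma$, and $\s$ is diffeomorphic to the interior of $\s^c$.

\begin{lem}\label{dual}
If $N$ is admissible, then for every field $\BF$,
$$H_2(\s;\BF)\cong\ker\big(H^1(N;\BF)\to H^1(E;\BF)\big).$$
If $\Gamma$ is a sphere and $b_1(N)=0$, then $N$ and $\s$ are acyclic over $\BZ$.
\end{lem}

\begin{pf}
All coefficients are in $\BF$. By Lemmas \ref{exhaust} and \ref{top}(a), $H_3(N)=H_4(N)=0$. Lefschetz duality gives $H^1(N^c,Y)=H^2(N^c,Y)=0$, so $H^1(N)\cong H^1(Y)$. By duality on $\s^c$ and excision,
$$H_2(\s)\cong H^1(\s^c,\partial\s^c)\cong H^1(Y,\Omega^c)=\ker\big(H^1(Y)\to H^1(\Omega^c)\big).$$
This is the first statement.

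For the second, the Euler characteristic of $N$ is $1-\dim H_1(N;\BF)$ for every $\BF$, and it equals $1$ for $\BF=\mathbb{Q}$. So $N$ is acyclic over every field, and $H_2(\s;\BF)=0$. Since $\s^c$ is connected and has Euler characteristic $1$, it too is acyclic over every field. Both spaces have finitely generated homology, so they are acyclic over $\BZ$.
\end{pf}

The next lemma provides the compactness which makes the tower finite. Fix $x_0\in\Omega$ with $\sigma(x_0)\geq\rho_0$. Every body has exactly one point over $(x_0,z_0/2)$. We call this point $o$.

\begin{lem}\label{loops}
There is a constant $L$, depending only on $\Omega$ and $H$, such that for every body $N$ the group $\pi_1(N,o)$ is generated by loops of length at most $L$.
\end{lem}

\begin{pf}
On $\s$ we have $\Delta(1/z)\geq3(1-H)/z$. Integrate this over $\s\cap\{z\geq z_0/4\}$. By (B2), the boundary term is uniformly bounded, and by (B3), $z$ is uniformly bounded above. So this part of $\s$ has uniformly bounded volume.

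Since $|A|\leq\Lambda$, intrinsic balls of a fixed small radius have volume bounded below. As $\s^c$ is connected, any two of its points are joined in $\s$ by a path of uniformly bounded length. Every point of $N^c$ is joined to $\s^c$ by an upward vertical segment, whose length is uniformly bounded by (B3). So every point of $N^c$ is joined to $o$ by a path of length at most a uniform constant $D$. Subdividing a loop in $N^c$ into arcs of length at most $1$, we may take $L=2D+1$.
\end{pf}

Now we prove the main result.

\begin{pf}[Proof of Theorem \ref{main}]
Theorem \ref{step}, applied to $\BH$, gives an embedded admissible body $N_0$. Suppose that an admissible body $N_k$ has been constructed, and that some nonzero $\xi_k\in H^1(N_k;\BZ)$ vanishes on its end. By Lemmas \ref{exhaust} and \ref{top}(c), the associated cover has $H_2(\wt N_k;\BF)=0$ for every field. So Theorem \ref{step} gives an admissible body $N_{k+1}\subset\wt N_k$. The projection $N_{k+1}\to N_k$ commutes with $\pi$, preserves $o$, and pulls $\xi_k$ back to zero.

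We claim that this process stops. Suppose not. By Lemma \ref{loops}, there are $L$-Lipschitz loops $\gamma_k:[0,1]\to N_k$ based at $o$ with $\xi_k(\gamma_k)\neq0$. By the Arzel\`a--Ascoli theorem, there are $k<l$ such that $\pi\gamma_k$ and $\pi\gamma_l$ are everywhere less than $\delta_0$ apart.

The $\delta_0$-balls of $N_k^+$ about the points of $\gamma_k$ are mapped isometrically onto balls of $\BH$. Hence the geodesic homotopy from $\pi\gamma_k$ to $\pi\gamma_l$ lifts to $N_k^+$. It ends at a loop $\gamma'$, based at $o$, which lifts $\pi\gamma_l$. Since $N_k^+$ deformation retracts to $N_k$, the class $\xi_k$ extends to $N_k^+$, and $\xi_k(\gamma')\neq0$.

The image of $\gamma_l$ under $N_l\to N_k$ is also a lift of $\pi\gamma_l$ based at $o$. By uniqueness of lifts, it equals $\gamma'$. But $N_l\to N_k$ factors through $\wt N_k$, so $\xi_k(\gamma')=0$. This contradiction proves the claim.

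Let $N$ be the last body, and let $\s=\partial N$. Then $H^1(N;\mathbb{Q})\to H^1(E;\mathbb{Q})$ is injective, so $b_2(\s)=0$ by Lemma \ref{dual}. The second integral homology of a compact orientable $3$-manifold is torsion free, so $H_2(\s;\BZ)=0$. The Euler characteristic of $\s^c$ is $1-g$, so $b_1(\s)=g$.

If $\Gamma$ is a sphere, then $\overline\Omega$ is a ball by Alexander's theorem. Hence $b_1(N)=0$, and both $N$ and $\s$ are acyclic by Lemma \ref{dual}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{ball}]
Let $N=N_0\subset\BH$ be the first body of the tower, and let $\s=\partial N$. If $b_1(N)>0$, then $b_2(\s)>0$ by Lemma \ref{dual}. So $\s$ is not homeomorphic to the hypersurface of Theorem \ref{main}, and the second alternative holds. Assume from now on that $b_1(N)=0$, so that $N$ is acyclic.

Take $\phi$ from Lemma \ref{exhaust}, and let $M=\{\phi\leq a\}$, where $a$ exceeds all the critical values. The compact manifolds $M$ and $N^c$ have diffeomorphic interiors. Hence $M$ is acyclic, and $\partial M$ is homotopy equivalent to $Y=\partial N^c$.

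Since $\inte N$ is an increasing union of hulls in $\BH$, the hull $\wh M$ in $\BH$ is a compact subset of $\inte N$. Lemma \ref{hull}(b), applied to $\phi$, then gives $\wh M=M$. By Lemma \ref{hull}(a), there is an $H$-convex function $f$ on $\BH$ which is negative on $M$ and positive outside $\{\phi<a+1\}$. For large $\lambda$, take the regularized maximum of $\phi-a$ and $\lambda f$ on $\{\phi\leq a+1\}$, and extend it by $\lambda f$. The result is $H$-convex on $\BH$, equals $\phi-a$ near $\partial M$, and is positive outside $M$.

Let $\B$ be a large geodesic ball about $o$ containing $M$ in its interior. Take one more regularized maximum, with $\lambda'(\cosh\dist(o,\cdot)-R)$, where this function is negative on $M$ and dominates near $\partial\B$. We obtain an $H$-convex function on $X=\B\setminus\inte M$ which is constant on each boundary component, with its minimum on $\partial M$ and its maximum on $\partial\B$.

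By (C2), after a Morse perturbation, $X$ is built from $\partial M$ with handles of index at most $2$. The $0$-handles can be cancelled, since $X$ is connected. As $M$ and $\B$ are acyclic, $X$ is a homology cobordism from $\partial M$ to $S^3$. Lemma \ref{gordon} now gives $\pi_1(Y)=\pi_1(\partial M)=1$. By Perelman's theorem \cite{MT}, $Y\cong S^3$. So $\s^c$, the complement of an open smooth ball in $Y$, is a $3$-ball.
\end{pf}

\begin{pf}[Proof of Theorem \ref{example}]
We use the ball model, and write $v_B$ and $Q_B$ for the corresponding objects of any round ball $B\subset\Si$. Let $\Pi$ and $\Pi'$ be totally geodesic $2$-planes which are normal to each other at the origin, and let $\gamma=\PI\Pi$.

Take a chain of round balls $B_1,\dots,B_m$ of radius at most $\e$, centered on $\gamma$ and going once around it, in which only consecutive balls meet. Arrange that $B_1$ and $B_m$ have disjoint closures, but are so close that $Q_{B_1}\cap Q_{B_m}\neq\emptyset$. This is possible because $H>0$. Let $\Omega_\e$ be a smooth ball which contains the chain and lies within $2\e$ of $\gamma$. Let $\s_\e$ and $N_\e$ be as in the statement, with $N_\e$ closed.

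Expand $B_i$ from its center through concentric balls $B$. At first $Q_B\subset N_\e$. By the strong maximum principle, $\partial Q_B$ cannot touch $\s_\e$ from inside while $\overline B\subset\Omega_\e$. So $Q_{B_i}\subset N_\e$ for all $i$. Hence, for small $\e$, the region $N_\e$ contains a loop which generates $H_1(\BH\setminus\Pi')=\BZ$. If $N_\e\cap\Pi'=\emptyset$, then $b_1(N_\e)>0$, and the Mayer--Vietoris sequence of $\BH$ gives $b_1(\s_\e)>0$.

It remains to rule out that $N_\e$ meets $\Pi'$ along a sequence $\e\to0$. By (C2) and (C3), no locally defined $H$-convex function has a local maximum on $N_\e$. In particular, $-v_B\leq c$ on $N_\e$ whenever $\overline B\cap\overline{\Omega_\e}=\emptyset$. So the points of $N_\e\cap\Pi'$ stay in a compact set, and a subsequence of $N_\e$ converges, locally in the Hausdorff sense, to a nonempty closed set $Z$. No $H$-convex function has a local maximum on $Z$, since such a maximum could be made strict and would then persist on $N_\e$.

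Moreover, $-v_B\leq c$ on $Z$ for all round balls $B$ disjoint from $\gamma$. Taking the balls with $\gamma\subset\partial B$, we find $\sinh r\leq c$ on $Z$, where $r=\dist(\cdot,\Pi)$. After translating along $\Pi$ and passing to another limit, we may assume that $r|_Z$ attains its maximum at a point $p$.

If $r(p)=0$, then $r^2$ is $H$-convex at $p$. If $r(p)>0$, then the level set of $r$ through $p$ has mean curvature
$$\tfrac13(2\tanh r+\coth r)\geq\tfrac{2\sqrt2}3>H,$$
so $e^{\lambda r}$ is $H$-convex at $p$ for large $\lambda$. Both cases are impossible.
\end{pf}

\section{Final Remarks}

\subsection{Balls versus homology balls}
We do not know whether the hypersurface in Theorem \ref{main} can always be chosen simply connected. Our tower uses only infinite cyclic covers, because Lemma \ref{top}(c) for universal covers runs into Whitehead's asphericity question for subcomplexes of contractible $2$-complexes. Even a contractible body would not suffice by itself, since a contractible $4$-manifold can have a boundary which is not simply connected. The proof of Theorem \ref{ball} gets around this through the handle structure of the complement of the body, and that structure is available only at the bottom of the tower.

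\subsection{Embeddedness for $H=0$}
The example in Theorem \ref{example} rests on the overlap of $Q_{B_1}$ and $Q_{B_m}$ for disjoint balls, which cannot occur when $H=0$. Whether every smooth sphere in $\Si$ bounds an embedded minimal homology ball is left open here.

\subsection{The role of the dimension}
In $\mathbb{H}^{n+1}$, mean convex functions have critical points of index at most $n-1$, so hulls control the homology in degree $n-1$. For $n=2$ this is the first homology, and no tower is needed. For $n=3$, the tower controls $H_1$ and the hulls control $H_2$, which together give everything. For $n\geq4$, the method says nothing about the intermediate degrees.

\end{document}
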